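# Local Schwinger Operators on Harmonic Wave Functions, from Half-Integer Angular Momentum to Compact Lie Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when Schwinger's oscillators act by differential operators on a space of harmonic wave functions that contains each angular momentum once. If every multiplet has a definite dependence on the third Euler angle, this happens only for holomorphic or antiholomorphic polynomials. The space of Hojman, Nahmad-Achar and Sánchez-Valenzuela is therefore excluded. We modify its half-integer states, keep the solid harmonics $r^jY_{jm}$, and give explicit differential oscillators on the result. The main theorem extends this to every compact simply connected Lie group $G$. The whole algebra of differential operators on the basic affine space acts by differential operators on a space of scalar harmonic wave functions. That space contains each irreducible representation of $G$ once and includes all the solid harmonics of the symmetric space $G/K$ of maximal rank. The normalisation of these harmonics is unique up to a constant and a character.

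## Introduction and summary of results

Schwinger [2] builds all representations of $SU(2)$ from two oscillators, whose ladder operators change $j$ by $1/2$. In Bargmann's realisation [3] these are differential operators, but the states of integer $j$ are not the usual spherical harmonics.

Hojman, Nahmad-Achar and Sánchez-Valenzuela [1] set out to have both features. They use the Hurwitz-Hopf map to form a space of harmonic polynomials on $\mathbb R^4\simeq\mathbb C^2$. It consists of the functions $r^jY_{jm}(\theta,\phi)$ for integer $j$, and of functions $r^je^{i\psi/2}y_{jm}(\theta,\phi)$ for half-integer $j$. Their oscillators are the four complex coordinates and the corresponding derivatives. These act on all polynomials, but they do not preserve the space of wave functions. For example, $\bar z_1$ sends the state $z_1$ to $|z_1|^2$, which is not harmonic. Also, the odd bracket of their Lie superalgebra is zero.

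Oscillators can always be transported to such a space by an abstract isomorphism. We call the realisation *local* if they then act as differential operators. Our results are the following.

1. The space of [1] has no local realisation, whatever the normalisation of its multiplets and the order of the operators. Among spaces whose multiplets have a definite dependence on $\psi$, only Bargmann's space and its conjugate have one (Theorem 2.2).
2. Adding an $e^{-i\psi/2}$ component to the half-integer states gives a local realisation with explicit operators. They generate an irreducible unitary action of $\mathfrak{osp}(1|4)$ (Theorem 3.1 and Corollary 3.2).
3. **Main result.** For every compact simply connected group $G$, there is a local realisation of the full Schwinger algebra $\mathcal D(G_{\mathbb C}/U)$ whose states of even highest weight are the solid harmonics of $G/K$ (Theorem 7.2). Here $K$ is the fixed group of a Chevalley involution, so $G/K=SU(n)/SO(n)$ when $G=SU(n)$. Locality determines the normalisation of these states (Theorem 7.3).

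Spaces containing every irreducible representation once were studied by Bernstein, Gelfand and Gelfand [5], who induce them from $K$, and by Chaturvedi et al. [4]. For $SU(2)$, both the holomorphic space and the induced representation underlying [1] appear in [4]. Hidden symmetries of such spaces were found by Biedenharn and Flath [7] for $SU(3)$, and by Gelfand and Zelevinsky [6] for classical groups.

The representation in item 2 is Fronsdal's Dirac supermultiplet [8], usually described by a scalar field and a spinor field. Our formulas realise it on scalar functions. The generating functions $e^{AB}$ and $Ae^{AB}$ below are known; see [2] and the recent work [9]. For item 3 we use the structure of $\mathcal D(G_{\mathbb C}/U)$ developed in [10–13] and Kostant's determinant formula [16]. We have not found items 1 and 3 in the literature.

## 1. Schwinger's Oscillators and Harmonic Models

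Let $\mathcal F=\mathbb C[y_1,y_2]$, with orthogonal monomials and $\|y_1^py_2^q\|^2=p!\,q!$. The oscillators are $a_i^\dagger=y_i$ and $a_i=\partial/\partial y_i$. As in [1], put
$$z_1=\sqrt r\,e^{i(\psi+\phi)/2}\cos\tfrac\theta2,\qquad z_2=\sqrt r\,e^{i(\psi-\phi)/2}\sin\tfrac\theta2 .$$
Set $\zeta_1=-\bar z_2$ and $\zeta_2=\bar z_1$. The Laplace operator is then $\Delta=\partial_{z_1}\partial_{\zeta_2}-\partial_{z_2}\partial_{\zeta_1}$. The angular momentum operators $\mathbf L,\mathbf L_z,\mathbf L_\pm$ of [1] have the same span as
$$\mathbf L_{ik}=z_i\partial_{z_k}+\zeta_i\partial_{\zeta_k},\qquad i,k\in\{1,2\}.$$

**1.1 Definition.** A *harmonic model* is an injective linear map $\Phi$ from $\mathcal F$ to the harmonic polynomials such that $\Phi\,a_i^\dagger a_k=\mathbf L_{ik}\Phi$. It is *local* if each of $\Phi a_i\Phi^{-1}$ and $\Phi a_i^\dagger\Phi^{-1}$ is the restriction to $\Phi(\mathcal F)$ of a differential operator on $\mathbb R^4\setminus\{0\}$.

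Introduce auxiliary variables $s_1,s_2$, and put
$$A=s_1z_1+s_2z_2,\qquad B=s_1\zeta_1+s_2\zeta_2 .$$
Every polynomial in $A,B$ is annihilated by $\Delta$. The harmonic polynomials of degree $n$ form $n+1$ copies of the representation $j=n/2$. Hence the harmonic models are exactly the maps given by
$$\Phi\big(e^{s_1y_1+s_2y_2}\big)=\Psi(A,B)=\sum_{n\ge0}\Psi_n(A,B),\tag{1}$$
where each $\Psi_n$ is a nonzero form of degree $n$.

The monomial $A^pB^q$ depends on $\psi$ through $e^{i(p-q)\psi/2}$. Bargmann's model is $\Psi=e^A$. The space of [1] corresponds to $\Psi_{2p}\propto A^pB^p$ and $\Psi_{2p+1}\propto A^{p+1}B^p$.

We shall use the vector fields
$$N_1=\sum_i z_i\partial_{z_i},\quad N_2=\sum_i\zeta_i\partial_{\zeta_i},\quad E=\sum_i z_i\partial_{\zeta_i},\quad F=\sum_i\zeta_i\partial_{z_i}.$$
On series in $A,B$ they act as $A\partial_A$, $B\partial_B$, $A\partial_B$ and $B\partial_A$. Let $\mathcal U$ be the algebra that these four operators generate. It is a quotient of $U(\mathfrak{gl}_2)$, so it is Noetherian.

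## 2. Wave Functions with a Definite Dependence on $\psi$

**2.1 Lemma.** If (1) is local, then $A\Psi$, $B\Psi$, $\partial_A\Psi$ and $\partial_B\Psi$ lie in $\mathcal U\Psi$. Moreover, $\mathcal U\Psi$ is stable under $A,B,\partial_A,\partial_B$.

**Proof:** Fix a point $z\ne0$. The fields $N_1,N_2,E,F$ form a frame there. So the value at $z$ of any differential operator is the value at $z$ of a noncommutative polynomial in these fields.

On (1), the oscillators act as $s_i$ and $\partial/\partial s_i$. At the fixed point, $(s_1,s_2)\mapsto(A,B)$ is an invertible linear substitution, which gives the first claim. The second follows because the span of $A,B,\partial_A,\partial_B$ is stable under commutators with the generators of $\mathcal U$. ∎

**2.2 Theorem.** Suppose that $\Psi=\sum_n c_nA^{p_n}B^{q_n}$, with $p_n+q_n=n$ and $c_n\ne0$, is local. Then either all $q_n$ vanish or all $p_n$ vanish. In particular, no harmonic model whose image is the space of [1] is local.

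**Proof:** We use an arithmetic observation. Given $g\in\mathbb C[X,Y]$, the integers $m$ satisfying $m\,g(p,q)=1$ for some integers $p,q$ are bounded. To see this, apply to the coefficients of $g$ a $\mathbb Q$-linear projection $\mathbb C\to\mathbb Q$. Then $m$ divides the common denominator of the new coefficients.

Every element of $\mathcal U$ is a finite sum of terms $E^kg(N_1,N_2)$ and $F^kg(N_1,N_2)$, with $g$ a polynomial. Consider consecutive terms $cA^pB^q$ and $c'A^{p'}B^{q'}$ of $\Psi$ with $k=p'-p\ge1$, so that $q'=q+1-k$. The relation $B\Psi\in\mathcal U\Psi$, read in degree $p+q+1$, gives
$$c=c'\,g_k(p,q)\,(p+1)(p+2)\cdots(p+k).\tag{2}$$
Here the $g_k$ are fixed polynomials, and only finitely many are nonzero. Thus $k$ is bounded.

If $q'>0$, the relation $\partial_B\Psi\in\mathcal U\Psi$ gives
$$c'q'=c\,g_k'(p,q)\,q(q-1)\cdots q'$$
for fixed polynomials $g'_k$. Cancel $q'$ and use (2). We obtain $m\,g_kg_k'=1$ with $m$ an integer multiple of $p+1$.

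If $q'=0$ and $k\ge2$, the relation $\partial_A\Psi\in\mathcal U\Psi$ gives $c'(p+k)=c\,g_k''(p,q)\,q!$. With (2), we obtain $m\,g_kg_k''=1$, where $m=q!\,(p+1)\cdots(p+k-1)$.

In both cases $p$ is bounded. So there is a constant $C$ such that $p_{n+1}-p_n\le C$ for all $n$, and
$$p_{n+1}>p_n>C\quad\Longrightarrow\quad q_n=q_{n+1}=0.\tag{3}$$
The same holds with $p$ and $q$ interchanged.

One of the two sequences is unbounded, say $(p_n)$. By (3), $q_n=0$ for arbitrarily large $n$. If $q_{n+1}=0$ and $n\ge2C$, then $p_{n+1}=n+1>p_n>C$, so $q_n=0$. Hence $q_n=0$ for all $n\ge 2C$, and $E\Psi$ is a polynomial.

If $E\Psi\neq0$, Lemma 2.1 shows that $\mathcal U\Psi$ contains $\mathbb C[A,B]$. This submodule is not finitely generated, since $\mathcal U$ preserves degrees. That contradicts the Noetherian property. Therefore $E\Psi=0$, and all $q_n$ vanish. ∎

## 3. The New Wave Functions and Their Lie Superalgebra

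Let $Q=N_1-N_2=-2i\,\partial/\partial\psi$, and put
$$\Pi_0=1-Q^2,\qquad \Pi_\pm=\tfrac12(Q^2\pm Q).$$

**3.1 Theorem.** The harmonic model
$$\Psi=(1+A+B)\,e^{AB}\tag{4}$$
is local, and its states of integer $j$ are the solid harmonics of $\mathbb R^3$. The oscillators act by
$$\begin{aligned}
\mathbf a_i&=(\partial_{z_i}+\partial_{\zeta_i})\,\Pi_0+\frac1r\big(\bar z_i\Pi_++\bar\zeta_i\Pi_-\big),\\
\mathbf a_i^\dagger&=\big(z_i(1+N_1+F)+\zeta_i(1+N_2+E)\big)\Pi_0+\zeta_i\Pi_++z_i\Pi_- .
\end{aligned}\tag{5}$$

**Proof:** The even part of (4) is $e^{AB}$. Its highest weight vectors are multiples of $(z_1\bar z_2)^j$, so it generates the solid harmonics.

We have $\Pi_0\Psi=e^{AB}$, $\Pi_+\Psi=Ae^{AB}$ and $\Pi_-\Psi=Be^{AB}$. Since $\bar z_iA+\bar\zeta_iB=rs_i$,
$$\mathbf a_i\Psi=s_i(B+A)e^{AB}+s_ie^{AB}=s_i\Psi .$$
Likewise,
$$\mathbf a_i^\dagger\Psi=z_i(1+B+AB+B^2)e^{AB}+\zeta_i(1+A+AB+A^2)e^{AB}=(z_i\partial_A+\zeta_i\partial_B)\Psi=\frac{\partial\Psi}{\partial s_i}.$$
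By (1), these identities say that $\mathbf a_i\Phi=\Phi a_i$ and $\mathbf a_i^\dagger\Phi=\Phi a_i^\dagger$. ∎

**3.2 Corollary.** Write $\mathcal H=\Phi(\mathcal F)=\mathcal H_0\oplus\mathcal H_1$ for the decomposition into integer and half-integer states. On $\mathcal H$, the operators (5) satisfy the canonical commutation relations, and $\mathbf a_i^\dagger\mathbf a_k=\mathbf L_{ik}$. With their anticommutators they span $\mathfrak{osp}(1|4)$, which acts irreducibly. The operators $\mathbf a_i$ and $\mathbf a_i^\dagger$ are adjoint for the norm
$$\|f_0+f_1\|^2=\int_{S^3}\Big(\overline{f_0}\,(2\mathbf L+1)f_0+|f_1|^2\Big),\qquad f_0\in\mathcal H_0,\ f_1\in\mathcal H_1,$$
where $\mathbf L=r\,\partial_r$ and $S^3$ has total measure one.

**Proof:** The algebraic statements are standard on $\mathcal F$ (see [8]), and $\Phi$ transports them. For $f\in\mathcal F$ of degree $n$, Schur orthogonality gives $\int_{S^3}|\Phi f|^2=\|f\|^2\|\Psi_n\|^2/(n+1)$. In (4), $\|\Psi_n\|^2$ equals $1$ for even $n$ and $n+1$ for odd $n$. So $\Phi$ is an isometry. ∎

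**3.3 Example.** The first states are
$$\Phi(y_1)=z_1-\bar z_2,\qquad\Phi(y_2)=z_2+\bar z_1,\qquad\Phi(y_1^2)=-re^{i\phi}\sin\theta,\qquad\Phi(y_1y_2)=r\cos\theta .$$

## 4. Generalisation: the Schwinger Algebra of a Compact Group

Let $G$ be a compact, connected, simply connected Lie group of rank $\ell$, with complexified Lie algebra $\mathfrak g=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n$. Write $T$ for the maximal torus, $W$ for the Weyl group and $w_0$ for its longest element. Let $\Lambda$ be the weight lattice and $\Lambda^+$ the set of dominant weights. Let $S$ be the algebra of polynomial functions of $\lambda\in\mathfrak t^*$. For a root $\alpha$, put
$$x_\alpha(\lambda)=\langle\lambda+\rho,\alpha^\vee\rangle,\qquad\mu_\alpha=\langle\mu,\alpha^\vee\rangle,$$
where $\rho$ is half the sum of the positive roots.

With $U=\exp\mathfrak n$, the *Fock space* and the *Schwinger algebra* of $G$ are
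$$\mathcal F=\mathbb C[G_{\mathbb C}/U]=\bigoplus_{\lambda\in\Lambda^+}\mathcal F_\lambda,\qquad\mathcal A=\mathcal D(G_{\mathbb C}/U)=\bigoplus_{\mu\in\Lambda}\mathcal A_\mu .$$
Here $\mathcal F_\lambda$ is irreducible of highest weight $\lambda$, and $\mathcal A_\mu$ consists of the algebraic differential operators that shift $\lambda$ by $\mu$. For $SU(2)$, $\mathcal A$ is the algebra generated by $a_i$ and $a_i^\dagger$.

The action of $G$ on $\mathcal A$ by conjugation is locally finite. We regard $p\in S$ as the element of $\mathcal A_0$ that acts on $\mathcal F_\lambda$ by $p(\lambda)$. We use three known facts.

**(A1)** The algebra $\mathcal A_0$ is generated by $S$ and $U(\mathfrak g)$ [12, 13].

**(A2)** There are automorphisms $\sigma_w$ of $\mathcal A$, for $w\in W$, due to Gelfand and Graev. They commute with $G$, fix $U(\mathfrak g)$ pointwise, map $\mathcal A_\mu$ onto $\mathcal A_{w\mu}$, and send $x_\alpha$ to $x_{w\alpha}$ [10, §3].

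**(A3)** Let $\mu\in\Lambda^+$, and let $(f_i)$ and $(g_i)$ be dual bases of $\mathcal F_\mu$ and $\mathcal F_{-w_0\mu}$. Then $\sum_if_i\,\sigma_{w_0}(g_i)$ is a nonzero multiple of
$$\Theta_\mu=\prod_{\alpha>0}(x_\alpha-1)(x_\alpha-2)\cdots(x_\alpha-\mu_\alpha)$$
[10, Prop. 3.17], [11, Prop. 2.9].

Choose highest weight vectors $e_\lambda$ with $e_\lambda e_\mu=e_{\lambda+\mu}$. Give $\mathcal F$ the $G$-invariant inner product, linear in the first variable, with
$$\|e_\lambda\|^2=\prod_{\alpha>0}\frac{\Gamma(x_\alpha(\lambda))}{\Gamma(x_\alpha(0))}.\tag{6}$$

**4.1 Lemma.** Every $a\in\mathcal A_\mu$ has an adjoint $a^*\in\mathcal A_{-\mu}$. If $(f_i)$ is an orthonormal basis of $\mathcal F_\mu$, then $\sum_if_if_i^*$ is a nonzero multiple of $\Theta_\mu$.

**Proof:** Let $g\mapsto\bar g$ be the conjugation of $G_{\mathbb C}$ that fixes $G$, and let $n_0\in G$ represent $w_0$. Then $(Jf)(g)=\overline{f(\bar gn_0)}$ is an antilinear automorphism of $\mathcal F$. It commutes with $G$ and maps $\mathcal F_\lambda$ to $\mathcal F_{-w_0\lambda}$. Let $a\mapsto a^t$ be transposition with respect to the invariant volume form. It preserves each $\mathcal A_\mu$, and it changes the sign of $x_\alpha$ and of each element of $\mathfrak g$.

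Put $a^\star=\sigma_{w_0}(Ja^tJ^{-1})$. This is an antilinear antiautomorphism of $\mathcal A$. It maps $\mathcal A_\mu$ to $\mathcal A_{-\mu}$, fixes each $x_\alpha$, and acts as $-1$ on $\operatorname{Lie}G$.

Let $\omega(a)$ be the component of $a(1)$ in $\mathcal F_0=\mathbb C$. By (A1), $\omega(a^\star)=\overline{\omega(a)}$. Define $\beta(f,g)=\omega(g^\star f)$ for $f,g\in\mathcal F$. The operator $b=a\circ g-a(g)$ annihilates $1$. So $\omega$ vanishes on $\mathcal Ab$, and therefore on $b^\star\mathcal A$. It follows that
$$\beta(f,a(g))=\beta(a^\star(f),g).$$
In particular, $\beta$ is $G$-invariant.

By (A3), $\sum_if_if_i^\star$ is a nonzero multiple of $\Theta_\mu$. Take the $f_i$ to be weight vectors and apply this operator to $e_{\lambda+\mu}$. Only the highest $f_i$ contributes. Hence $e_\mu^\star(e_{\lambda+\mu})=c_\mu\Theta_\mu(\lambda+\mu)\,e_\lambda$, with $c_\mu\ne0$ independent of $\lambda$.

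Let $\mu$ run over the fundamental weights and compare with (6). We find that $\beta=\kappa(\lambda)(\cdot,\cdot)$ on $\mathcal F_\lambda$, for a character $\kappa:\Lambda\to\mathbb C^\times$. So $a\in\mathcal A_\mu$ has the adjoint $\kappa(-\mu)a^\star$, and both claims follow. ∎

The group $G_0=G\times(\mathbb R^+)^\ell$ acts on $\widehat{\mathcal F}=\prod_\lambda\mathcal F_\lambda$. Here $t\in(\mathbb R^+)^\ell$ acts on $\mathcal F_\lambda$ by $t^\lambda=\prod t_i^{\lambda_i}$, where the $\lambda_i$ are the coordinates of $\lambda$ in the basis of fundamental weights.

**4.2 Definition.** For $v\in\widehat{\mathcal F}$ with all $v_\lambda\ne0$, the associated *harmonic model* is
$$(\Phi_vf)(h)=(f,hv),\qquad f\in\mathcal F,\ h\in G_0 .$$
It is *local* if, for every $a\in\mathcal A$, there is a differential operator $D_a$ on $G_0$ with $D_a\Phi_v=\Phi_va$.

The image of $\Phi_v$ contains each irreducible representation of $G$ once. On it, each central element of $U(\mathfrak g)$ acts as its Harish-Chandra polynomial in the radial operators $t_i\,\partial/\partial t_i$. For $SU(2)$, with $t=\sqrt r$, this condition reads $\mathbf L_x^2+\mathbf L_y^2+\mathbf L_z^2=\mathbf L^2+\mathbf L$. That is Laplace's equation, and we recover Definition 1.1.

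**4.3 Proposition.** The model $\Phi_v$ is local if and only if $\mathcal Av=\mathcal A_0v$.

**Proof:** By (A1), the left-invariant differential operators on $G_0$ send $\Phi_vf$ precisely to the functions $h\mapsto(f,huv)$, with $u\in\mathcal A_0$ independent of $f$. Also,
$$\Phi_v(af)(h)=\big(f,\;h\,(h^{-1}a^*h)\,v\big).$$
By local finiteness, $h^{-1}a^*h=\sum_ic_i(h)a_i$ is a finite sum, with $c_i$ smooth and $a_i\in\mathcal A$. If each $a_iv$ lies in $\mathcal A_0v$, we obtain $D_a$.

Conversely, at $h=1$ every differential operator agrees with a left-invariant one. So the existence of $D_a$ gives $a^*v\in\mathcal A_0v$. ∎

## 5. The Solid Harmonics of $G/K$

Let $K$ be the fixed group of a Chevalley involution of $G$, chosen to invert $T$. It is connected. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the eigenspace decomposition. Then $\mathfrak k$ is spanned by the elements $Z_\alpha=i(E_\alpha-E_{-\alpha})$ of a Chevalley basis, and $Z_\alpha$ is conjugate to $\alpha^\vee$ in the $\mathfrak{sl}_2$ of $\alpha$. The group $M=K\cap T$ has character group $\Lambda/2\Lambda$.

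For an irreducible representation $\tau$ of $K$ and $\varepsilon\in\Lambda/2\Lambda$, let $\tau^\varepsilon$ be the subspace on which $M$ acts by $\varepsilon$. Put $d=\dim\tau^M$. The operator $Z_\alpha^2$ preserves $\tau^M$. Let $d_{\alpha,n}$ be the number of its eigenvalues on $\tau^M$ that exceed $(2n)^2$, counted with multiplicity.

For $u\in U(\mathfrak g)$, define $p_u\in U(\mathfrak t)\simeq S$ by $u-p_u\in\mathfrak n^-U(\mathfrak g)+U(\mathfrak g)\mathfrak k$. We use the following classical results.

**(K1)** The space $\mathcal F_\lambda^K$ is a line if $\lambda\in2\Lambda^+$ and is zero otherwise. For $\lambda\in2\Lambda^+$,
$$c(\lambda):=\int_K\frac{(ke_\lambda,e_\lambda)}{\|e_\lambda\|^2}\,dk=\mathrm{const}\cdot\prod_{\alpha>0}\frac{\Gamma(x_\alpha/2)}{\Gamma((x_\alpha+1)/2)} .$$
These are the Cartan-Helgason theorem and the Gindikin-Karpelevich formula [14, Ch. V §4 and Ch. IV §6].

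**(K2)** For $u\in U(\mathfrak g)^K$, the polynomial $p_u$ is fixed by every $\sigma_w$. For all $u,u'\in U(\mathfrak g)$,
$$\int_Kp_{k\cdot(u'^tu)}(\lambda)\,dk=\int_Kp_{k\cdot u}(\lambda)\,p_{k\cdot u'}(-\lambda-2\rho)\,dk .$$
These are Harish-Chandra's theorem and the infinitesimal form of the symmetry identity for spherical functions [14, Ch. II §5 and Ch. IV §4].

**(K3)** Let $H\subset U(\mathfrak g)$ be the symmetrisation of the harmonic elements of $\operatorname{Sym}\mathfrak p$. Then $U(\mathfrak g)=H\cdot U(\mathfrak g)^K+U(\mathfrak g)\mathfrak k$, and $\dim\operatorname{Hom}_K(\tau,H)=d$ [15, 16].

**(K4)** Let $(\varphi_i)$ be a basis of $\operatorname{Hom}_K(\tau,H)$ and $(\eta_j)$ an orthonormal basis of $\tau^M$. Kostant's matrix $P^\tau=(p_{\varphi_i(\eta_j)})$ satisfies
$$\det P^\tau=\mathrm{const}\cdot\prod_{\alpha>0}\prod_{n\ge0}(x_\alpha-2n-1)^{d_{\alpha,n}},$$
with a nonzero constant [16]; see also [17].

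For $\lambda\in2\Lambda^+$, let $s_\lambda\in\mathcal F_\lambda^K$ be the vector whose highest weight component is $e_\lambda$. Then $s_\lambda s_\mu=s_{\lambda+\mu}$. Define
$$\gamma_\lambda=\frac{s_\lambda}{\|s_\lambda\|},\qquad\gamma=\sum_{\lambda\in2\Lambda^+}\gamma_\lambda\in\widehat{\mathcal F}.$$
The functions $t^\lambda(f,g\gamma_\lambda)$, with $f\in\mathcal F_\lambda$, are the *solid harmonics* of $G/K$. For $SU(2)$, $\gamma$ corresponds to $e^{AB}$. Its use in general was suggested by the basic function of Braverman and Kazhdan [18].

By (K1), $\|s_\lambda\|^2=\|e_\lambda\|^2/c(\lambda)$. The duplication formula then gives $\|s_\lambda\|=\mathrm{const}\cdot\prod_{\alpha>0}2^{x_\alpha/2}\,\Gamma((x_\alpha+1)/2)$. Thus, for $\lambda,\mu\in2\Lambda^+$,
$$\frac{\|s_{\lambda+\mu}\|}{\|s_\lambda\|}=\prod_{\alpha>0}(x_\alpha+1)(x_\alpha+3)\cdots(x_\alpha+\mu_\alpha-1).\tag{7}$$

For $m,m'\in\widehat{\mathcal F}$, let $\langle m,m'\rangle$ denote the function $\lambda\mapsto(m_\lambda,m'_\lambda)$ on $2\Lambda^+$. Since $(u\gamma_\lambda,e_\lambda)=p_u(\lambda)(\gamma_\lambda,e_\lambda)$, we have
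$$\langle u\gamma,\gamma\rangle=\int_Kp_{k\cdot u}\,dk,\qquad u\in U(\mathfrak g).\tag{8}$$

**5.1 Proposition.** Fix a unit vector $\xi\in\tau$ and put $u_i=\varphi_i(\xi)$. The matrix $\Omega=(\langle u_i\gamma,u_j\gamma\rangle)$ has polynomial entries fixed by every $\sigma_w$, and
$$\det\Omega=\mathrm{const}\cdot\prod_{\alpha>0}\prod_{n\ge0}\big(x_\alpha^2-(2n+1)^2\big)^{d_{\alpha,n}}\ne0 .\tag{9}$$
The module $\mathcal N=\mathcal A_0\gamma$ is isomorphic to $S\otimes H$ as a module over $S$ and $K$.

**Proof:** The first claim follows from (8) and (K2).

Write $u^*=(u^c)^t$, where $c$ is conjugation with respect to $\operatorname{Lie}G$. The maps $\varphi_j^c$ form a basis of $\operatorname{Hom}_K(\bar\tau,H)$, and $u\mapsto p_u$ is $M$-invariant. So (8), (K2) and Schur orthogonality give
$$\Omega(\lambda)=\frac1{\dim\tau}\,P^\tau(\lambda)\,P^{\bar\tau}(-\lambda-2\rho)^{\mathsf T}.$$
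The numbers $d_{\alpha,n}$ are the same for $\tau$ and $\bar\tau$, so (K4) gives (9).

The natural map $S\otimes H\to\mathcal N$ is onto by (A1) and (K3). It is injective because $\det\Omega\ne0$ for every $\tau$. ∎

**5.2 Lemma.** If $\lambda\in\Lambda^+$ has class $\varepsilon$, the multiplicity of $\tau$ in $\mathcal F_\lambda$ is at most $\dim\tau^\varepsilon$. If $\lambda\in2\Lambda^+$ and $\lambda_\alpha=2n$ for a simple root $\alpha$, it is at most $d-d_{\alpha,n}$.

**Proof:** Since $\mathfrak g=\mathfrak k+\mathfrak t+\mathfrak n$, the vector $e_\lambda$ generates $\mathcal F_\lambda$ over $K$. A $K$-map $\mathcal F_\lambda\to\tau$ is therefore determined by the image of $e_\lambda$, which lies in $\tau^\varepsilon$. In the second case, $e_\lambda$ generates a module of dimension $2n+1$ for the $\mathfrak{sl}_2$ of $\alpha$. So its image involves only eigenvalues of $Z_\alpha^2$ that are at most $(2n)^2$. ∎

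## 6. Computations with the Even Schwinger Operators

For $\mu\in2\Lambda$ and $a\in\mathcal A_\mu$, put $q_a=\langle a\gamma,\gamma\rangle$. This function does not change when $a$ is averaged over $K$. A $K$-invariant $a$ satisfies $a\gamma=q_a\gamma$. Hence
$$q_{ab^*}=q_a\,\overline{q_b}\quad\text{on }2\Lambda^+,\qquad a,b\in\mathcal A_\mu^K.\tag{10}$$
Below, a *real linear factor* is a polynomial of degree one in the $x_\alpha$ with real coefficients.

**6.1 Lemma.** Let $\mu\in2\Lambda$.

1. For each $a\in\mathcal A_\mu$, the function $q_a$ is a polynomial.
2. For each $w\in W$ there is a constant $r\neq0$ such that $q_{\sigma_w(a)}=r\,\sigma_w(q_a)$ for all $a\in\mathcal A_\mu$.

**Proof:** For $\mu=0$, both claims hold, with $r=1$, by (A1), (A2), (8) and (K2). In general we may assume that $a$ is $K$-invariant.

Write $\mu=\mu'-\mu''$ with $\mu',\mu''\in2\Lambda^+$, and let $b=s_{\mu''}^*s_{\mu'}\in\mathcal A_\mu^K$. Consider the Zariski dense set $Y=2\Lambda^+\cap(\mu+2\Lambda^+)$. On $Y$,
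$$q_b(\lambda)=\frac{\|s_{\lambda+\mu''}\|}{\|s_{\lambda-\mu}\|}\cdot\frac{\|s_{\lambda+\mu''}\|}{\|s_\lambda\|}.$$
This is positive, and by (7) it is a product of real linear factors.

By (10), $q_a$ agrees on $Y$ with the rational function $R=q_{ab^*}/q_b$, and $R\bar R$ equals the polynomial $q_{aa^*}$. A pole of $R$ along a real linear factor would also be a pole of $R\bar R$. So $R$ is a polynomial. On $2\Lambda^+\setminus Y$ we have $q_a=0$ and $|R|^2=q_{aa^*}=0$. This proves the first claim.

Let $\delta_\mu$ be the greatest common divisor of the $q_a$, for $a\in\mathcal A_\mu^K$. It divides $q_b$, so we may take it to be real. By (10), $\delta_\mu^2$ is the greatest common divisor of the $q_{aa'}$, for $a\in\mathcal A_\mu^K$ and $a'\in\mathcal A_{-\mu}^K$. The case $\mu=0$ now shows that $\delta_{w\mu}$ is proportional to $\sigma_w(\delta_\mu)$.

Apply the case $\mu=0$ to $ab^*$, and use (10) on both sides. This gives
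$$\sigma_w(q_a)\,\sigma_w(q_b)=q_{\sigma_w(a)}\,\overline{q_{b'}},\qquad b'=\sigma_w(b^*)^* .$$
So $q_{\sigma_w(a)}=r\,\sigma_w(q_a)$ for a nonzero rational function $r$ independent of $a$. Comparing greatest common divisors shows that $r$ is constant. ∎

The next theorem is the central step. By the proof of Proposition 4.3, it says that all even Schwinger operators act on the solid harmonics by differential operators.

**6.2 Theorem.** For every $\mu\in2\Lambda$, we have $\mathcal A_\mu\gamma\subset\mathcal A_0\gamma$.

**Proof:** It suffices to treat elements $a=\chi(\xi)$, where $\tau$ is irreducible, $\xi\in\tau$ is a unit vector and $\chi\in\operatorname{Hom}_K(\tau,\mathcal A_\mu)$. Use the notation of Proposition 5.1.

By (K3), $\mathcal F_\lambda=H\gamma_\lambda$ for $\lambda\in2\Lambda^+$. So $(a\gamma)_\lambda$ is a linear combination of the vectors $u_i\gamma_\lambda$. Also, the rank of $\Omega(\lambda)$ is the multiplicity of $\tau$ in $\mathcal F_\lambda$. Define a row vector $y(a)$ by
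$$y(a)_j=\langle a\gamma,u_j\gamma\rangle=q_{u_j^*a}.$$
Its entries are polynomials by Lemma 6.1. At each $\lambda\in2\Lambda^+$, its value lies in the row space of $\Omega(\lambda)$.

We claim that $(h_1,\dots,h_d)=y(a)\,\Omega^{-1}$ has polynomial entries. Given the claim, each component of $a\gamma-\sum_ih_iu_i\gamma$ lies in the span of the $u_j\gamma_\lambda$ and is orthogonal to them. Then $a\gamma=\sum_ih_iu_i\gamma$, which proves the theorem.

By (9), poles can occur only along the hyperplanes $x_\alpha=2n+1$, with $\alpha$ any root and $n\ge0$. The element $\sigma_w(a)$ is of the same kind as $a$. By Lemma 6.1 and the invariance of $\Omega$,
$$y(\sigma_w(a))\,\Omega^{-1}=r\,\sigma_w\big(y(a)\,\Omega^{-1}\big).$$
Every root is conjugate to a simple root. So it suffices to exclude, for all such $a$ and all $\mu\in 2\Lambda$, a pole along
$$\pi=x_\alpha-2n-1=\lambda_\alpha-2n,\qquad\alpha\text{ simple}.$$

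Since $\alpha$ is simple, the points of $2\Lambda^+$ on the hyperplane $\pi=0$ are Zariski dense in it. At these points, $\operatorname{rank}\Omega\le d-d_{\alpha,n}$ by Lemma 5.2, and appending the row $y(a)$ does not raise the rank. By density, both statements hold over the function field of the hyperplane.

Over the discrete valuation ring $S_{(\pi)}$, bring $\Omega$ to Smith normal form $\operatorname{diag}(\pi^{m_1},\dots,\pi^{m_d})$. The rank bound says that at least $d_{\alpha,n}$ of the $m_i$ are positive. By (9), $\sum_im_i=d_{\alpha,n}$. So every $m_i$ is $0$ or $1$.

Modulo $\pi$, the vector $y(a)$ lies in the row space of $\Omega$. In the new basis, its coordinates with $m_i=1$ are therefore divisible by $\pi$. Hence $y(a)\,\Omega^{-1}$ has no pole along $\pi$. ∎

## 7. The Complete Set of Wave Functions

It remains to supply the representations with $\lambda\notin2\Lambda^+$. They play the part of the half-integer states. The next lemma adapts an argument from [10, §3].

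**7.1 Lemma.** For each class $\varepsilon\in\Lambda/2\Lambda$ there is a finite decomposition $1=\sum_ib_ia_i$, with $b_i\in\mathcal A_{\nu_i}$, $a_i\in\mathcal A_{-\nu_i}$ and $\nu_i\in\varepsilon$.

**Proof:** For each $w\in W$, choose $\mu\in\Lambda^+$ with $w\mu\in\varepsilon$. By (A2) and (A3), the polynomial $\sigma_w(\Theta_\mu)$ lies in the span of $\mathcal A_{w\mu}\mathcal A_{-w\mu}$. It has no zero in the region where $\operatorname{Re}x_{w\alpha}\le0$ for all $\alpha>0$. These regions cover $\mathfrak t^*$. By the Nullstellensatz, the chosen polynomials generate the unit ideal of $S$. ∎

**7.2 Theorem.** For every compact, connected, simply connected Lie group $G$, there is $v\in\widehat{\mathcal F}$ with the following properties.

1. All components $v_\lambda$ are nonzero. So $\mathcal H=\Phi_v(\mathcal F)$ contains each irreducible representation of $G$ exactly once.
2. For $\lambda\in2\Lambda^+$, $v_\lambda=\gamma_\lambda$. So the states of even highest weight are the solid harmonics of $G/K$.
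3. The $K$-translates of $v$ span a finite-dimensional space. So only finitely many types for right translation by $K$ occur in $\mathcal H$.
4. Every element of $\mathcal A$ acts on $\mathcal H$ as a differential operator on $G_0$.

**Proof:** Let $\mathcal M=\mathcal A\gamma=\bigoplus_\varepsilon\mathcal M_\varepsilon$, where $\mathcal M_\varepsilon=\sum_{\mu\in\varepsilon}\mathcal A_\mu\gamma$. The components of an element of $\mathcal M_\varepsilon$ have highest weights in the class $\varepsilon$. The group $K$ acts locally finitely on $\mathcal M$, and $\mathcal M_0=\mathcal N$ by Theorem 6.2. We shall find a single generator of $\mathcal M$ over $\mathcal A_0$.

*Finite generation.* Fix $\varepsilon$, and take $a_i,b_i$ from Lemma 7.1. For $m\in\mathcal M_\varepsilon$ we have $a_im\in\mathcal N$ and $m=\sum_ib_i(a_im)$. Let $B_i$ be the finite-dimensional $G$-module generated by $b_i$. Since $b_i\mathcal A_0\subset\mathcal A_0B_i$, the spaces $B_i\gamma$ generate $\mathcal M_\varepsilon$ over $\mathcal A_0$.

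*Projectivity.* The map $m\mapsto(a_im)_i$ embeds $\mathcal M_\varepsilon$ in $\bigoplus_i\mathcal N$, with left inverse $(n_i)\mapsto\sum_ib_in_i$. Both maps commute with $S$ if $p\in S$ acts on the $i$-th copy as $p(\lambda+\nu_i)$. By Proposition 5.1, $\mathcal M_\varepsilon$ is thus a direct summand of a free $S$-module. So $\operatorname{Hom}_K(\tau,\mathcal M_\varepsilon)$ is projective over $S$.

*Rank.* Take finitely many elements of $\operatorname{Hom}_K(\tau,\mathcal M_\varepsilon)$ that are independent over $S$, and evaluate them on $\xi\neq0$. Their images in $\bigoplus_iS\otimes H$ have a coordinate matrix with a nonzero maximal minor. Choose $\lambda\in\varepsilon\cap\Lambda^+$ such that:

- this minor is nonzero at $\lambda$;
- all the weights $\lambda-\nu_i$ are dominant;
- the finitely many determinants (9) involved are nonzero at each $\lambda-\nu_i$.

The $\lambda$-components of our elements are then independent in $\operatorname{Hom}_K(\tau,\mathcal F_\lambda)$. By Lemma 5.2, there are at most $\dim\tau^\varepsilon$ of them.

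*The generator.* Put $\mathcal M'=\bigoplus_{\varepsilon\ne0}\mathcal M_\varepsilon$. The $S$-module $\operatorname{Hom}_K(\tau,\mathcal M')$ is projective, of rank
$$n_\tau\le\sum_{\varepsilon\ne0}\dim\tau^\varepsilon\le\dim\tau .$$
A submodule of finite rank in a free $S$-module involves finitely many basis vectors, so it is finitely generated. By the Quillen-Suslin theorem, $\operatorname{Hom}_K(\tau,\mathcal M')$ has a basis $\chi_1,\dots,\chi_{n_\tau}$. Choose linearly independent vectors $\xi_1,\dots,\xi_{n_\tau}\in\tau$, and put $v^\tau=\sum_j\chi_j(\xi_j)$.

Choose a finite set $\mathcal T$ of $K$-types of $\mathcal M'$ whose isotypic components generate it over $\mathcal A_0$. By (K1), none of them is trivial. Define
$$v=\gamma+\sum_{\tau\in\mathcal T}v^\tau .$$
Properties 2 and 3 hold by construction.

By the density theorem, $U(\mathfrak k)$ maps onto $\mathbb C\times\prod_{\tau\in\mathcal T}\operatorname{End}\tau$, where the first factor comes from the trivial representation. So $U(\mathfrak k)v$ contains $\gamma$ and every space $\chi_j(\tau)$. Hence $\mathcal A_0v=\mathcal M\supset\mathcal Av$.

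The element $e_\lambda\gamma\in\mathcal M$ has $\lambda$-component $e_\lambda\ne0$. Since $\mathcal M=\mathcal A_0v$, this forces $v_\lambda\ne0$, which is property 1. Property 4 now follows from Proposition 4.3. ∎

**7.3 Theorem.** Let $\Phi_v$ be any local harmonic model with $v_\lambda=g(\lambda)\gamma_\lambda$ for $\lambda\in2\Lambda^+$, where $g$ is scalar valued. Then $g$ is a constant multiple of a character $2\Lambda\to\mathbb C^\times$.

**Proof:** Take the components of class $0$ in the relation $\mathcal Av=\mathcal A_0v$. This gives $g^{-1}a(g\gamma)\in\mathcal N$ for every $a\in\mathcal A_\nu$ with $\nu\in2\Lambda$. The pairing of any two elements of $\mathcal N$ is a polynomial.

Fix $\mu\in2\Lambda^+$, and put $h(\lambda)=g(\lambda-\mu)/g(\lambda)$ on $\mu+2\Lambda^+$. Take $a=s_\mu$ and pair with $\gamma$. By (7), $h$ is a rational function whose denominator is a product of real linear factors.

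Let $(f_i)$ be an orthonormal basis of $\mathcal F_\mu$. Take $a=f_i^*$, and sum the squared norms of the components of weight $\lambda-\mu$. By Lemma 4.1, $\Theta_\mu/(h\bar h)$ is a polynomial.

Next take $a=f_i$. Comparing traces shows that $\sum_if_i^*f_i$ acts on $\mathcal F_{\lambda-\mu}$ by a nonzero constant times
$$\Theta_\mu(\lambda)\,\frac{\dim\mathcal F_\lambda}{\dim\mathcal F_{\lambda-\mu}}=\prod_{\alpha>0}x_\alpha(x_\alpha-1)\cdots(x_\alpha-\mu_\alpha+1)=:\Theta_\mu'(\lambda).$$
So $h\bar h\,\Theta'_\mu$ is a polynomial.

Both $\Theta_\mu$ and $\Theta_\mu'$ are products of distinct real linear factors. A pole of $h$ would be at least a double pole of $h\bar h$, so $h$ is a polynomial. Then $h\bar h$ divides $\Theta_\mu$, so $h$ is constant. Thus $g(\lambda+\mu)/g(\lambda)$ does not depend on $\lambda$. ∎

## 8. Concluding Remarks

The ordinary solid harmonics are compatible with Schwinger operators that are differential operators and preserve the space of wave functions. For $SU(2)$, this requires half-integer states that are not all eigenfunctions of $\partial/\partial\psi$, and the two modes $e^{\pm i\psi/2}$ suffice. For a general compact simply connected group, the splitting into integer and half-integer states becomes a grading by $\Lambda/2\Lambda\simeq\mathbb Z_2^\ell$, and finitely many $K$-types again suffice.

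For every group, the even part $\gamma$ of the construction is explicit, and so is the formula $y(a)\Omega^{-1}$ for the action of the even operators. The remaining part of $v$ is given in closed form only for $SU(2)$. In higher rank it depends on a choice of bases of free modules. We have not determined the smallest possible set of $K$-types, and we have not treated the hydrogen equation of [1].

## References

[1] Hojman SA, Nahmad-Achar E and Sánchez-Valenzuela A 2022 *The Hurwitz-Hopf map and harmonic wave functions for integer and half-integer angular momentum*, arXiv:2211.10775.

[2] Schwinger J 1965 *On angular momentum*, in Quantum Theory of Angular Momentum (Biedenharn LC and Van Dam H, Eds.), Academic Press, 229–279.

[3] Bargmann V 1962 *On the representations of the rotation group*, Rev. Mod. Phys. **34** 829–845.

[4] Chaturvedi S, Marmo G, Mukunda N, Simon R and Zampini A 2005 *The Schwinger representation of a group: concept and applications*, arXiv:quant-ph/0505012.

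[5] Bernstein IN, Gelfand IM and Gelfand SI 1975 *Models of representations of compact Lie groups*, Funct. Anal. Appl. **9** 322–324.

[6] Gelfand IM and Zelevinsky AV 1985 *Representation models for classical groups and their higher symmetries*, Astérisque, hors série, 117–128.

[7] Biedenharn LC and Flath DE 1984 *On the structure of tensor operators in SU(3)*, Commun. Math. Phys. **93** 143–169.

[8] Fronsdal C 1982 *Dirac supermultiplet*, Phys. Rev. D **26** 1988.

[9] Harrow AW, Iyer V, Jain S, Mele AA, Schatzki L and Schmidhuber A 2026 *Efficient quantum spherical harmonic transform*, arXiv:2612.29388.

[10] Bezrukavnikov R, Braverman A and Positselskii L 2002 *Gluing of abelian categories and differential operators on the basic affine space*, J. Inst. Math. Jussieu **1** 543–557; numbering as in arXiv:math/0104114.

[11] Levasseur T and Stafford JT 2004 *Differential operators and cohomology groups on the basic affine space*, arXiv:math/0402416.

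[12] Shapovalov N 1974 *Structure of the algebra of differential operators on the basic affine space*, Funct. Anal. Appl. **8** 37–46.

[13] Ginzburg V and Riche S 2013 *Differential operators on G/U and the affine Grassmannian*, arXiv:1306.6754.

[14] Helgason S 1984 *Groups and Geometric Analysis*, Academic Press.

[15] Kostant B and Rallis S 1971 *Orbits and representations associated with symmetric spaces*, Amer. J. Math. **93** 753–809.

[16] Kostant B 1975 *On the existence and irreducibility of certain series of representations*, in Lie Groups and Their Representations (Gelfand IM, Ed.), Halsted, 231–329.

[17] Oda H 2005 *Generalization of Harish-Chandra's basic theorem for Riemannian symmetric spaces of non-compact type*, arXiv:math/0502230.

[18] Braverman A and Kazhdan D 1998 *On the Schwartz space of the basic affine space*, arXiv:math/9809112.
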